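\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\K}{{\cal K}}
\newcommand{\LL}{{\cal L}}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Wloc}{W^{1,p}_{\rm loc}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title{\bf Gap solitons for periodic $p$-Laplacian problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that superlinear $p$-Laplacian equations in $\R^N$ with a periodic potential have a ground state at every frequency in a spectral gap, and infinitely many geometrically distinct solutions if the nonlinearity is odd. For $N \ge p^2$, we also obtain ground states at the critical Sobolev exponent. These problems are strongly indefinite, and the known results for $p = 2$ rest on a spectral decomposition that has no counterpart for $p \ne 2$. We replace the negative spectral subspace by attractors of the inverse iteration on large tori. They have the right $\Z_2$-cohomological index and satisfy a local energy inequality that is uniform in the size of the torus.
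\end{abstract}

\section{Introduction}

Gap solitons are decaying solutions of periodic nonlinear Schr\"odinger equations whose frequency lies in a gap of the spectrum. They have been studied variationally since the early 1990s (see, e.g., Alama and Li \cite{AL}, Buffoni et al.\ \cite{BJS}, Troestler and Willem \cite{TW}, Bartsch and Ding \cite{BD}, Pankov \cite{Pa}, and Szulkin and Weth \cite{SW}). The basic theorem, due to Kryszewski and Szulkin \cite{KS}, gives a nontrivial solution for superlinear subcritical nonlinearities, and infinitely many for odd ones. Chabrowski and Szulkin \cite{CS} proved existence in the critical case for $N \ge 4$.

This paper extends these theorems to the quasilinear problem
\begin{equation} \label{P}
- \Delta_p\, u + V(x)\, |u|^{p-2}\, u = \lambda\, |u|^{p-2}\, u + f(x,u), \qquad u \in W^{1,p}(\R^N),
\end{equation}
where $N \ge 1$, $1 < p < \infty$, and $V \in L^\infty(\R^N)$ and $f \in C(\R^N \times \R)$ are $\Z^N$-periodic in $x$. We define the spectrum $\sigma$ to be the set of $\lambda \in \R$ for which the equation
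\begin{equation} \label{H}
- \Delta_p\, u + V(x)\, |u|^{p-2}\, u = \lambda\, |u|^{p-2}\, u \quad \text{in } \R^N
\end{equation}
has a nontrivial bounded weak solution. Equivalently, $\lambda \in \sigma$ if and only if \eqref{H} has a Weyl sequence in $W^{1,p}(\R^N)$ (see Remark \ref{Weyl}), so for $p = 2$ this is the usual spectrum of $- \Delta + V$. The set $\sigma$ contains the first periodic eigenvalue
\[
\lambda_0 = \min \set{\int_{(0,1)^N} \big(|\nabla u|^p + V\, |u|^p\big)\, dx : u \text{ is $\Z^N$-periodic},\ \int_{(0,1)^N} |u|^p\, dx = 1}.
\]
We say that $\lambda$ {\em lies in a gap} if $\lambda > \lambda_0$ and $\lambda \notin \sigma$. In this case the $p$-homogeneous part of the energy is negative on an infinite dimensional subspace and positive on another one.

Let $F(x,t) = \int_0^t f(x,s)\, ds$, and let $p^\ast = Np/(N - p)$ if $p < N$ and $p^\ast = \infty$ otherwise. We assume that
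\begin{enumerate}
\item[$(f_1)$] $|f(x,t)| \le C\, (1 + |t|^{q-1})$ for some $q \in (p,p^\ast)$, and $f(x,t) = o(|t|^{p-1})$ as $t \to 0$, uniformly in $x$;
\item[$(f_2)$] $0 \le \theta F(x,t) \le t f(x,t)$ for some $\theta > p$ and all $(x,t)$;
\item[$(f_3)$] $F(x_0,t_0) > 0$ at some point $(x_0,t_0)$, and if $p > N$, then also $F(x_0,-t_0) > 0$.
\end{enumerate}
A ground state is a solution of least energy among all nontrivial solutions. Two solutions are geometrically distinct if they are not $\Z^N$-translates of each other.

\begin{theorem} \label{T1}
If $\lambda$ lies in a gap and $(f_1)$--$(f_3)$ hold, then problem \eqref{P} has a ground state. Moreover, there is a $\nu > 0$ such that every solution satisfies
\begin{equation} \label{decay}
\int_{\R^N} e^{\nu |x|}\, \big(|\nabla u|^p + |u|^p\big)\, dx < \infty.
\end{equation}
\end{theorem}

\begin{theorem} \label{T2}
If, in addition, $f$ is odd in $t$, then problem \eqref{P} has infinitely many geometrically distinct solutions.
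\end{theorem}

At the critical exponent we have the following result, where $t_+ = \max \set{t,0}$.

\begin{theorem} \label{T3}
Let $N \ge p^2$, let $V$ be continuous, and let $f(x,t) = |t|^{p^\ast - 2}\, t$ or $f(x,t) = t_+^{p^\ast - 1}$. If $\lambda$ lies in a gap, then problem \eqref{P} has a ground state, and it satisfies \eqref{decay}.
\end{theorem}

Gaps occur for all $p$ and $N$. Let $D$ be an open ball with closure in $(0,1)^N$, and let $V_0 \ge 0$ be a continuous periodic function whose zero set is $\overline{D} + \Z^N$. The first Dirichlet eigenvalue $\lambda_1(D)$ of $- \Delta_p$ in $D$ is isolated (see Anane \cite{An}), so there are intervals $I$ as in the next statement.

\begin{proposition} \label{P4}
Let $I \subset (\lambda_1(D),\infty)$ be a compact interval containing no Dirichlet eigenvalue of $- \Delta_p$ in $D$. If $V = \mu V_0$ and $\mu$ is sufficiently large, then every $\lambda \in I$ lies in a gap.
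\end{proposition}

For $p \ne 2$, ground states of periodic problems were known in the definite case (see, e.g., Liu \cite{Li}). Indefinite problems were solved in bounded domains by Perera and Szulkin \cite{PS}, Degiovanni and Lancelotti \cite{DL1,DL2}, and Perera et al.\ \cite{PYZ}, and in $\R^N$ by Liu and Zheng \cite{LZ} for potentials that give a compact embedding. In all of these works the negative cone has finite index. The spectral theory of the $p$-Laplacian without compactness has recently been taken up by Brasco et al.\ \cite{BBF,BBP}. To our knowledge, existence for \eqref{P} in a gap was open for every $p \ne 2$. Theorems \ref{T1} and \ref{T3} also allow nonlinearities that vanish for $t \le 0$. The results for $p = 2$ that we know of require superlinear growth in both directions, at least for $x$ in an open set (see Tang et al.\ \cite{TLY}). We do not treat $\lambda \in \sigma$, the critical case with $N < p^2$, or multiplicity without oddness.

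Our starting point is the method of Perera, Yang, and Zhang \cite{PYZ}, which builds on \cite{GR,DL2}. They use a sublevel set of known cohomological index in place of an eigenspace, cut a small hole in its elements, and put the remaining test function in the hole, so that the energy splits exactly. We carry this out on tori of growing size, as in Pankov's periodic approximation scheme \cite{Pa}. The hole can be taken independent of the torus, and this keeps the linking level bounded however large the index becomes. Inverse iteration was used in \cite[Theorem 2.3]{DL2} to regularize sublevel sets. The main new point here is that its attractor satisfies the local inequality in Lemma \ref{attractor} $(iii)$. This restores the upper semicontinuity of the energy that, for $p = 2$, comes from the negative spectral subspace.

We write $i(A)$ for the $\Z_2$-cohomological index of a symmetric subset $A$ of a Banach space, $0 \notin A$. It is the supremum of the integers $m \ge 1$ such that the $(m-1)$st power of the characteristic class of the double cover $A \to A/\Z_2$ is nonzero in Alexander-Spanier cohomology, with $i(\emptyset) = 0$. We need the following facts (see also \cite[Proposition 2.12]{PAO}).

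\begin{proposition}[Fadell-Rabinowitz \cite{FR}]
The index has the following properties:
\begin{enumerate}
\item[$(i_1)$] $i(S^{m-1}) = m$, and $i(A) \le i(B)$ whenever $A$ admits an odd continuous map into $B$.
\item[$(i_2)$] A compact set has finite index and a closed symmetric neighborhood of the same index.
\item[$(i_3)$] $i(A \cup B) \le i(A) + i(B)$ for closed sets $A$ and $B$.
\item[$(i_4)$] Suspension raises the index of a nonempty set by one.
\item[$(i_5)$] If $A$ is compact and $\varphi$ is an even continuous function on $\set{tu : u \in A,\, 0 \le t \le 1}$ with $\varphi(0) < r < \min \varphi(A)$, then $i(\varphi^{-1}(r)) \ge i(A)$.
\end{enumerate}
\end{proposition}

Property $(i_5)$ is a case of the piercing property. If $A$ is compact and $g : A \to \R^m$ is odd and continuous, then $(i_1)$--$(i_3)$ give
\begin{equation} \label{zero}
i(g^{-1}(0)) \ge i(A) - m.
\end{equation}
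We also use a linking theorem of Yang and Perera \cite{YP}, in the version of \cite[Theorem 1.5]{PYZ}.

\begin{theorem} \label{link}
Let $\Phi$ be a $C^1$-functional on a Banach space with unit sphere $\M$. Let $A_0, B_0 \subset \M$ be disjoint, nonempty, closed, and symmetric, with $i(A_0) = i(\M \setminus B_0) < \infty$. Given $v \in \M \setminus A_0$ and $0 < r < R$, put
\[
X = \set{sw + tv : w \in A_0,\ s, t \ge 0,\ \norm{sw + tv} \le R},
\]
and let $A$ consist of the points of $X$ with $t = 0$ or with norm $R$. If $\sup \Phi(A) \le \inf \Phi(rB_0)$ and $\sup \Phi(X) < \infty$, then there are $c \in [\inf \Phi(rB_0),\sup \Phi(X)]$ and a sequence $(u_n)$ with $\Phi(u_n) \to c$ and $(1 + \norm{u_n}) \norm{\Phi'(u_n)} \to 0$.
\end{theorem}

The conclusion stated in \cite{PYZ} is that $c$ is a critical value if the Cerami condition holds at the level $c$. This implies the form above, since that condition is vacuous when there is no such sequence.

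\section{Proof of Theorem \ref{T1}}

Throughout Sections 2--4, $\lambda$ lies in a gap. Adding a constant to both $V$ and $\lambda$, we assume that $V \ge 1$. The lemmas of this section also allow $q = p^\ast$ in $(f_1)$ when $p < N$.

For $L \in \N$, let $\Omega_L = (-L/2,L/2)^N$ and let $W_L$ be the space of $L\Z^N$-periodic functions in $\Wloc = \Wloc(\R^N)$. Let $\Omega_\infty = \R^N$ and $W_\infty = W = W^{1,p}(\R^N)$. When working in $W_L$, we integrate over $\Omega_L$, write $|\cdot|_s$ for the norm of $L^s(\Omega_L)$, and identify functions compactly supported in $\Omega_L$ with their periodic extensions. Constants denoted by $C$ never depend on $L$, and $B_\rho$ is the ball of radius $\rho$ centered at the origin. Put
\[
e_\mu(u) = |\nabla u|^p + (V - \mu)\, |u|^p, \qquad \LL_\mu u = - \Delta_p\, u + (V - \mu)\, |u|^{p-2}\, u,
\]
and give $W_L$ the norm $\norm{u} = \left(\int e_0(u)\, dx\right)^{1/p} \ge |u|_p$. The functional
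\[
\Phi_L(u) = \int \left[\frac{1}{p}\, e_\lambda(u) - F(x,u)\right] dx, \quad u \in W_L
\]
is of class $C^1$, and the solutions of \eqref{P} are the critical points of $\Phi = \Phi_\infty$. Summing the Sobolev inequalities on the cubes $Q_z = z + (0,1)^N$, $z \in \Z^N$, we get
\begin{equation} \label{sob}
|u|_s^s \le C \norm{u}^p\, \sup_z\, \norm{u}_{L^s(Q_z)}^{s-p} \le C \norm{u}^s, \quad p < s \le q.
\end{equation}
By $(f_1)$, for each $\eps > 0$,
\begin{equation} \label{feps}
|f(x,t)| \le \eps\, |t|^{p-1} + C_\eps\, |t|^{q-1}.
\end{equation}
We begin with a substitute for the boundedness of the resolvent.

\begin{lemma} \label{resolvent}
\begin{enumerate}
\item[$(i)$] $\norm{u}^{p-1} \le C \norm{\LL_\lambda u}_{W_L^\ast}$ for all $L \in \N \cup \set{\infty}$ and $u \in W_L$.
\item[$(ii)$] Nontrivial solutions of \eqref{P} satisfy $\norm{u} \ge 1/C$ and \eqref{decay}.
\end{enumerate}
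\end{lemma}

\begin{proof}
Suppose that $u \in \Wloc$ and $\langle \LL_\lambda u,\varphi \rangle = \sum_z \ell_z(\varphi|_{Q_z})$ for all $\varphi \in C_c^\infty(\R^N)$, where $\ell_z \in W^{1,p}(Q_z)^\ast$. Here $W^{1,p}(Q_z)$ is also normed by means of $e_0$. Put $a_z = \int_{Q_z} e_0(u)\, dx$ and $b_z = \norm{\ell_z}^{p'}$, where $p' = p/(p-1)$. We claim that there is an $M \in \N$, independent of $u$ and $(\ell_z)$, such that
\begin{equation} \label{local}
a_z \le \frac{1}{4}\, \max_{|y - z| \le M}\, a_y + M \max_{|y - z| \le M}\, b_y \quad \forall z \in \Z^N.
\end{equation}
If not, then after translating and scaling we find $u_n$ with $a_0 = 1$, and with $a_y \le 4$ and $b_y \le 1/n$ for $|y| \le n$. A subsequence converges weakly in $\Wloc$ to some $u$. Testing with $\varphi\, (u_n - u)$, $0 \le \varphi \in C_c^\infty(\R^N)$, gives
\[
\int_{\R^N} \varphi\, \big(|\nabla u_n|^{p-2}\, \nabla u_n - |\nabla u|^{p-2}\, \nabla u\big) \cdot \nabla (u_n - u)\, dx \to 0,
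\]
so the convergence in $\Wloc$ is strong. Thus $u$ solves \eqref{H}, with $a_0 = 1$ and $\sup_y a_y \le 4$. By Serrin's local estimate \cite{Se}, $u$ is bounded. This contradicts $\lambda \notin \sigma$.

$(i)$ The space $W_L$ embeds isometrically in the $\ell^p$-sum of the spaces $W^{1,p}(Q_z)$, where $z$ runs over one period (over $\Z^N$ if $L = \infty$). By the Hahn-Banach theorem, $\LL_\lambda u$ has a representation as above, periodic if $L < \infty$, in which the sum of $b_z$ over a period is $\norm{\LL_\lambda u}^{p'}$. The number $\bar{a}_z = \sup_y 2^{-|y-z|/M} a_y$ is finite, and \eqref{local} gives $\bar{a}_z \le \bar{a}_z/2 + 2M \sup_y 2^{-|y-z|/M}\, b_y$. Hence
\[
a_z \le 4M \sum_{y \in \Z^N} 2^{-|y|/M}\, b_{z+y},
\]
and we sum over a period.

$(ii)$ Take $\ell_z(\varphi) = \int_{Q_z} f(x,u)\, \varphi\, dx$. By \eqref{feps}, there is an $a_\ast > 0$ such that $b_z \le a_z/(4M)$ whenever $a_z \le a_\ast$. Then \eqref{local} gives $a_z \le \frac{1}{2} \max_{|y-z| \le M} a_y$, provided that this maximum is at most $a_\ast$. If $\norm{u}^p \le a_\ast$, this holds for all $z$ and forces $u = 0$. In general it holds for large $|z|$, and iterating it gives $a_z = O(2^{-|z|/M})$.
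\end{proof}

\begin{remark} \label{Weyl}
The estimate $(i)$ fails in $W$ when $\lambda \in \sigma$. Indeed, let $u \ne 0$ be a bounded solution of \eqref{H} and let $\chi = e^{- \eps |x|}$. Then $\chi u \in W$ by the Caccioppoli inequality, and $|\nabla (\chi u) - \chi \nabla u| = \eps\, |\chi u|$. Test \eqref{H} with $\chi^{p-1} \varphi$. Since $\xi \mapsto |\xi|^{p-2}\, \xi$ is uniformly continuous from bounded subsets of $L^p$ to $L^{p'}$, we get $\norm{\LL_\lambda (\chi u)} = o(\norm{\chi u}^{p-1})$ as $\eps \to 0$.
\end{remark}

By a {\em Cerami sequence at the level $c$} we mean a sequence $u_n \in W_{L_n}$, where $L_n \to \infty$ and $L_n = \infty$ is allowed, such that $\Phi_{L_n}(u_n) \to c$ and $(1 + \norm{u_n}) \norm{\Phi_{L_n}'(u_n)} \to 0$. Translating each term by an element of $\Z^N$ gives another such sequence.

\begin{lemma} \label{cerami}
\begin{enumerate}
\item[$(i)$] If $\Phi_L(u) \le d$ and $(1 + \norm{u}) \norm{\Phi_L'(u)} \le d$, then $\norm{u}^{p-1} \le C\, (d + d^{1/p'} + d^{1/q'})$.
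\item[$(ii)$] Every Cerami sequence at the level $c$ has a subsequence converging weakly in $\Wloc$ to a solution $u$ of \eqref{P} with $\Phi(u) \le c$.
\item[$(iii)$] If $c > 0$ and $q < p^\ast$, then $u \ne 0$ for a suitably translated sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ By $(f_2)$,
\begin{equation} \label{AR}
\Phi_L(u) - \frac{1}{p}\, \Phi_L'(u)\, u = \int \left[\frac{1}{p}\, u f(x,u) - F(x,u)\right] dx \ge \left(\frac{1}{p} - \frac{1}{\theta}\right) \int u f(x,u)\, dx,
\end{equation}
so $\int u f(x,u)\, dx \le Cd$. We have $|f(x,t)|^{p'} \le C\, t f(x,t)$ for $|t| \le 1$, and $|f(x,t)|^{q'} \le C\, t f(x,t)$ for $|t| \ge 1$. Hence the norm of $f(x,u)$ in $W_L^\ast$ is at most $C\, (d^{1/p'} + d^{1/q'})$ by \eqref{sob}. Now apply Lemma \ref{resolvent} $(i)$ to $\LL_\lambda u = \Phi_L'(u) + f(x,u)$.

$(ii)$ The norms $\norm{u_n}$ are bounded by $(i)$, so a subsequence converges weakly in $\Wloc$ and a.e.\ to some $u \in W$. On each ball, $\Delta_p\, u_n$ is the sum of a bounded sequence in $L^1$ and a null sequence in $W^{-1,p'}$. By Boccardo and Murat \cite[Theorem 2.1]{BM}, this implies that $\nabla u_n \to \nabla u$ a.e.\ along a further subsequence. So $u$ solves \eqref{P}. Fatou's lemma, applied to the middle term of \eqref{AR}, gives $\Phi(u) \le c$.

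$(iii)$ By \eqref{AR} and \eqref{feps}, $c \le C \eps + C_\eps \liminf |u_n|_q^q$ for every $\eps > 0$, so $\liminf |u_n|_q > 0$. By \eqref{sob}, after translations $\liminf \norm{u_n}_{L^q(Q_0)} > 0$. Then $u \ne 0$ by Rellich's theorem.
\end{proof}

Now let $L \in \N$. Let $\M$ be the unit sphere of $W_L$, let $\pi(u) = u/\norm{u}$, and put
\[
\Psi(u) = \frac{\norm{u}^p}{|u|_p^p}, \qquad \Psi^a = \set{u \in \M : \Psi(u) \le a}, \qquad \Psi_a = \set{u \in \M : \Psi(u) \ge a}.
\]
Call $\mu$ an eigenvalue if $\LL_\mu u = 0$ for some $u \in \M$. In that case $\LL_\lambda u = (\mu - \lambda)\, |u|^{p-2}\, u$, so $|\mu - \lambda| \ge 1/C$ by Lemma \ref{resolvent} $(i)$. We can therefore fix
\[
\lambda_0 < \lambda^- < \lambda' < \lambda < \lambda^+
\]
such that $[\lambda^-,\lambda^+]$ contains no eigenvalue for any $L \in \N$.

\begin{lemma} \label{attractor}
For each $L \in \N$, there is a nonempty compact symmetric set $E_L \subset \M$ such that
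\begin{enumerate}
\item[$(i)$] $E_L \subset \Psi^{\lambda^-}$ and $i(E_L) = i(\M \setminus \Psi_{\lambda^+}) =: k_L$,
\item[$(ii)$] $\bigcup_L E_L$ is bounded in $C^{1,\varsigma}(\R^N)$ for some $\varsigma \in (0,1)$,
\item[$(iii)$] for all $w \in E_L$ and all $L\Z^N$-periodic Lipschitz functions $\chi \ge 0$,
\[
\int \chi\, e_{\lambda'}(w)\, dx \le C\, |\nabla \chi|_\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\LL_0 : W_L \to W_L^\ast$ is a homeomorphism. So $Tu = \LL_0^{-1}(|u|^{p-2}\, u)$ defines an odd continuous map from $L^p(\Omega_L)$ to $W_L$, homogeneous of degree one. For $u \in W_L \setminus \set{0}$ and $v = Tu$, testing with $v$ and with $u$ gives
\begin{equation} \label{holder}
\norm{v}^p \le |u|_p^{p-1}\, |v|_p, \qquad |u|_p^p \le \norm{v}^{p-1} \norm{u}.
\end{equation}
Hence $\Psi(v) \le \Psi(u)$. Equality forces equality in the first H\"older inequality, so that $v$ is a positive multiple of $u$ and $\Psi(u)$ is an eigenvalue.

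$(i)$ The set $\Psi^{\lambda^+}$ is nonempty since $\lambda^+ > \lambda_0$, and $\widehat{T} = \pi \circ T$ maps it into itself. Any sequence in $\Psi^{\lambda^+}$ has a subsequence converging in $L^p$ to some $u \ne 0$ with $\pi(u) \in \Psi^{\lambda^+}$. So the sets $K_n = \widehat{T}^n(\Psi^{\lambda^+})$, $n \ge 1$, are compact. They decrease, and they have the same index as $\Psi^{\lambda^+}$ by $(i_1)$. Put
\[
E_L = \bigcap_{n \ge 1} K_n.
\]
By compactness, $\widehat{T}(E_L) = E_L$ and every neighborhood of $E_L$ contains some $K_n$. Hence $i(E_L) = i(\Psi^{\lambda^+})$ by $(i_2)$.

Let $w$ maximize $\Psi$ on $E_L$, and write $w = \widehat{T} w_1$ with $w_1 \in E_L$. Then $\Psi(w) = \Psi(w_1)$, so the maximum is an eigenvalue. It is at most $\lambda^+$, hence less than $\lambda^-$. Since $E_L \subset \M \setminus \Psi_{\lambda^+} \subset \Psi^{\lambda^+}$, these three sets have the same index.

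$(ii)$ Each $w = w_0 \in E_L$ has a backward orbit $(w_n) \subset E_L$ with $\widehat{T} w_{n+1} = w_n$. By the second inequality in \eqref{holder},
\begin{equation} \label{orbit}
\LL_0 w_n = \mu_n\, |w_{n+1}|^{p-2}\, w_{n+1}, \qquad 0 < \mu_n = \norm{T w_{n+1}}^{1-p} \le \Psi(w_{n+1}) \le \lambda^-.
\end{equation}
Let $m_s = \sup_{w \in E_L} |w|_s$, so that $m_p \le 1$. Suppose that $s \ge p$ and $m_s < \infty$, and put $w_{(t)} = \min \set{|w|,t}$. Testing \eqref{orbit} for $n = 0$ with $w\, w_{(t)}^{s-p}$ gives
\[
(p/s)^p\, \big\|w\, w_{(t)}^{(s-p)/p}\big\|^p \le \lambda^- \int |w_1|^{p-1}\, |w|^{s-p+1}\, dx \le \lambda^-\, m_s^s.
\]
Using \eqref{sob} and letting $t \to \infty$, we get $m_{sq/p} \le (C s^p)^{1/s}\, m_s$. Iteration yields $m_\infty \le C$. Then $|\Delta_p\, w| \le C$ by \eqref{orbit}, and $(ii)$ follows from the interior estimates of DiBenedetto \cite{Di} and Tolksdorf \cite{To} (by direct integration if $N = 1$).

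$(iii)$ Define $s_0 = 1$, $s_{n+1} = (\mu_n/\lambda')^{1/(p-1)}\, s_n$, and $u_n = s_n w_n$. Then
\[
\LL_0 u_n = \lambda'\, |u_{n+1}|^{p-2}\, u_{n+1}, \qquad \norm{u_n} = s_n \le (\lambda^-/\lambda')^{n/(p-1)}.
\]
Test this equation with $\chi\, (u_n - u_{n+1})$ and use the convexity inequalities
\[
p\, |\eta|^{p-2}\, \eta \cdot (\xi - \eta) \le |\xi|^p - |\eta|^p \le p\, |\xi|^{p-2}\, \xi \cdot (\xi - \eta),
\]
the second on the left-hand side and the first on the right-hand side. This gives
\[
\int \chi\, \big[e_{\lambda'}(u_n) - e_{\lambda'}(u_{n+1})\big]\, dx \le p \int |\nabla \chi|\, |\nabla u_n|^{p-1}\, |u_n - u_{n+1}|\, dx \le 2p\, s_n^p\, |\nabla \chi|_\infty.
\]
Since $u_0 = w$ and $u_n \to 0$, summing over $n$ proves $(iii)$.
\end{proof}

Next we cut the hole. Let $E_L' = E_L$ if $p \le N$, and $E_L' = \set{w \in E_L : w(0) = 0}$ if $p > N$.

\begin{lemma} \label{hole}
There is a function $\zeta \in C_c^\infty(B_{1/2})$, independent of $L$ and equal to $1$ on some ball $B_\delta$, such that $\norm{(1 - \zeta)\, w} \ge 1/C$ for $w \in E_L'$, and the compact symmetric set $A_L = \set{\pi((1 - \zeta)\, w) : w \in E_L'}$ satisfies
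\begin{enumerate}
\item[$(i)$] $A_L \subset \Psi^{\lambda'}$,
\item[$(ii)$] $i(A_L) = k_L$ if $p \le N$, and $i(A_L) \ge k_L - 1$ if $p > N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\eps > 0$, we can choose $0 \le \zeta \le 1$ so that $|w \nabla \zeta|_p + |w \zeta|_p \le \eps$ for all $L$ and all $w \in E_L'$. For $p \le N$, this is because points have zero $p$-capacity and $|w| \le C$. For $p > N$, we have $|w(x)| \le C\, |x|$, and we take $\zeta$ supported in $B_{2 \delta}$ with $|\nabla \zeta| \le 2/\delta$ and $\delta$ small. Then
\[
\norm{(1 - \zeta)\, w} \le 1 + \eps, \qquad |(1 - \zeta)\, w|_p \ge (\lambda^-)^{-1/p} - \eps.
\]
For small $\eps$, this gives the lower bound and $(i)$. Since $A_L \subset \M \setminus \Psi_{\lambda^+}$, we have $i(E_L') \le i(A_L) \le k_L$ by $(i_1)$. Now $(ii)$ follows from Lemma \ref{attractor} $(i)$ and \eqref{zero}.
\end{proof}

We are free to decrease $\delta$. Put $\gamma = (\lambda/\lambda' - 1)/p > 0$. Since the elements of $A_L$ vanish on $B_\delta$ and $F \ge 0$,
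\begin{equation} \label{split}
\Phi_L(sw + v) = \Phi_L(sw) + \Phi(v) \le - \gamma s^p + \Phi(v) \quad \forall w \in A_L,\ s \ge 0,\ v \in C_c^\infty(B_\delta).
\end{equation}
By \eqref{sob} and \eqref{feps}, $\Phi_L(ru) \ge (1 - \lambda/\lambda^+)\, r^p/p - \eps r^p - C_\eps\, r^q$ for $u \in \Psi_{\lambda^+}$. So there are $r, \alpha > 0$, independent of $L$, such that
\begin{equation} \label{low}
\Phi_L \ge \alpha \text{ on } r \Psi_{\lambda^+}, \qquad \Phi_L(u) \ge -1 \text{ for } \norm{u} \le r.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
After a translation, and replacing $f(x,t)$ by $-f(x,-t)$ if necessary, $x_0 = 0$ and $t_0 > 0$. By $(f_2)$, $F(x,t)/|t|^\theta$ is nondecreasing in $|t|$ on each half-line. So for small $\delta$ and $x \in B_\delta$, condition $(f_3)$ gives
\begin{equation} \label{super}
F(x,t) \ge t_+^\theta/C - C, \quad \text{and} \quad F(x,t) \ge |t|^\theta/C - C \text{ if $p > N$ or $f$ is odd}.
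\end{equation}
We apply Theorem \ref{link} to $\Phi_L$ with $B_0 = \Psi_{\lambda^+}$. We will choose $A_0$ of index $k_L$, $v \in \M \setminus A_0$, and constants $\beta$ and $R > r$ independent of $L$ so that, for $w \in A_0$ and $s, t \ge 0$,
\begin{equation} \label{up}
\Phi_L(sw + tv) \le \beta, \qquad \Phi_L(sw + tv) \le 0 \text{ if } t = 0 \text{ or } s + t \ge R.
\end{equation}

If $p \le N$, take $A_0 = A_L$ and a fixed $0 \le v \in C_c^\infty(B_\delta)$ with $\norm{v} = 1$. By \eqref{super}, $\Phi(tv) \to - \infty$ as $t \to \infty$. So \eqref{split} gives \eqref{up} with $\beta = \max_{t \ge 0} \Phi(tv)$.

If $p > N$, take $A_0 = E_L$ and $v = \pi((\delta - |x|)_+)$, which is not of class $C^1$. Since $E_L \subset \Psi^{\lambda^-}$, there is an $\eps > 0$, independent of $L$, such that $\norm{sw + tv}^p \le \lambda\, |sw + tv|_p^p$ for $t \le \eps s$. For such $s$ and $t$ we have $\Phi_L(sw + tv) \le 0$. For $t > \eps s$, the functions $(s/t)\, w$ lie in a fixed compact subset of $C^1(\overline{B_\delta})$ by Lemma \ref{attractor} $(ii)$. This set does not contain $-v$, so $\norm{sw + tv}_{L^\theta(B_\delta)} \ge t/C$. Then $\Phi_L(sw + tv) \le C t^p - t^\theta/C + C$ by \eqref{super}, and \eqref{up} follows again.

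By \eqref{low}, \eqref{up}, and Theorem \ref{link}, there are $u_L \in W_L$ with
\[
\alpha - 1/L \le \Phi_L(u_L) \le \beta + 1/L, \qquad (1 + \norm{u_L}) \norm{\Phi_L'(u_L)} \le 1/L.
\]
A subsequence is a Cerami sequence at a level in $[\alpha,\beta]$, so Lemma \ref{cerami} gives a nontrivial solution with energy at most $\beta$.

The infimum $c_\ast$ of $\Phi$ over nontrivial solutions is positive by Lemma \ref{resolvent} $(ii)$ and Lemma \ref{cerami} $(i)$. A minimizing sequence of solutions is a Cerami sequence at the level $c_\ast$, so Lemma \ref{cerami} shows that $c_\ast$ is attained. The decay estimate is contained in Lemma \ref{resolvent} $(ii)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Distinct critical points on large tori may converge to the same solution in $\R^N$. So we first pass to the limit in the linking sets, and then deform in $\R^N$.

Fix $j \in \N$ and a subspace $H \subset C_c^\infty(B_\delta)$ of dimension $j + 2$. For $L \in \N$, consider the compact symmetric sets
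\begin{gather*}
X_L = \set{u = sw + v : w \in A_L \cup \set{0},\ s \ge 0,\ v \in H,\ \norm{u} \le R},\\
\Sigma_L = \set{u \in X_L : \norm{u} = R}.
\end{gather*}
By \eqref{split} and \eqref{super}, we can fix $R > r$, independent of $L$, such that $\Phi_L \le -2$ on $\Sigma_L$. The set $\Sigma_L$ is an odd continuous image of the $(j+2)$-fold suspension of $A_L$, or is a sphere in $H$ if $A_L = \emptyset$. So $(i_1)$, $(i_4)$, and Lemma \ref{hole} give
\begin{equation} \label{ind}
i(\Sigma_L) \ge k_L + j + 1.
\end{equation}

By Lemma \ref{attractor} $(ii)$, $\bigcup_L X_L$ is relatively compact in the Fr\'echet space $\Wloc$. Let $X = X_\infty$ be the set of all limits in $\Wloc$ of sequences $u_n \in X_{L_n}$ with $L_n \in \N$, $L_n \to \infty$. It is a bounded symmetric subset of $W$ containing $0$. We always give $X$ the topology of $\Wloc$, in which it is a compact metric space, while $W$ keeps its norm topology.

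\begin{lemma} \label{usc}
Let $L_n \to \infty$, with $L_n = \infty$ allowed. Let $u_n \in X_{L_n}$ converge to $u$ in $\Wloc$, and let $h_n \to h$ in $W$, with $h_n$ supported in $\Omega_{L_n}$. Then
\begin{enumerate}
\item[$(i)$] $\Phi_{L_n}(u_n + h_n) - \Phi_{L_n}(u_n) \to \Phi(u + h) - \Phi(u)$,
\item[$(ii)$] $\displaystyle \limsup\, \Big[\Phi_{L_n}(u_n + h_n) + \gamma \int_{\Omega_{L_n}} e_0(u_n - u)\, dx\Big] \le \Phi(u + h)$,
\item[$(iii)$] $\Phi'(u_n + h_n)\, v \to \Phi'(u + h)\, v$ for each $v \in W$, if all $L_n = \infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivatives $\Phi_L'$ are bounded on bounded sets, uniformly in $L$. So it suffices to prove $(i)$ when $h_n = h$ has compact support, and $(iii)$ when $v$ has compact support. Both then follow from the convergence in $\Wloc$.

By $(i)$, we may take $h_n = h = 0$ in $(ii)$. For $\rho \ge 1$, let $\chi_\rho(x) = \min \set{1,(|x|/\rho - 1)_+}$. In $\Omega_L \setminus B_1$, each element of $X_L$, $L \in \N$, is a uniformly bounded multiple of an element of $E_L$. Thus Lemma \ref{attractor} $(iii)$ gives
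\begin{equation} \label{tail}
\int_{\Omega_L} \chi_\rho\, e_{\lambda'}(y)\, dx \le \frac{C}{\rho} \quad \forall y \in X_L,\ L > 4 \rho.
\end{equation}
For $\rho' \ge 2 \rho$ and $L > 4 \rho'$, the same bound holds with the compactly supported weight $\chi_\rho - \chi_{\rho'}$. Letting $L \to \infty$ and then $\rho' \to \infty$ shows that \eqref{tail} also holds for $L = \infty$.

Since $e_\lambda/p + \gamma e_0 = \lambda\, e_{\lambda'}/(p \lambda')$ and $F \ge 0$, it follows that, for large $n$,
\[
\Phi_{L_n}(u_n) + \gamma \int \chi_\rho\, e_0(u_n)\, dx \le \int (1 - \chi_\rho) \left[\frac{1}{p}\, e_\lambda(u_n) - F(x,u_n)\right] dx + \frac{C}{\rho}.
\]
The right-hand side tends to $\Phi(u)$ as $n \to \infty$ and then $\rho \to \infty$. This proves $(ii)$, because
\[
\int e_0(u_n - u)\, dx \le \int \chi_\rho\, e_0(u_n)\, dx + C \left(\int_{\R^N} \chi_\rho\, e_0(u)\, dx\right)^{1/p} + o(1)
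\]
as $n \to \infty$, by the local convergence and the triangle inequality.
\end{proof}

For $m \in \N$, let $\Gamma_m$ be the class of pairs $(h,g)$ of odd continuous maps $h : X \to W$ and $g : X \to \R^m$ such that $\Phi(u + h(u)) \le \Phi(u)$ whenever $g(u) = 0$. Put
\[
c_m = \inf_{(h,g) \in \Gamma_m}\, \sup_{u \in g^{-1}(0)}\, \Phi(u + h(u)) \le \sup \Phi(X) < \infty.
\]
An odd continuous map from a closed symmetric subset of $\Wloc$ into a Banach space extends to an odd continuous map on $\Wloc$: apply Dugundji's theorem and take the odd part. We use such extensions without further comment.

\begin{lemma} \label{positive}
$c_m \ge \alpha$ for $m \le j$.
\end{lemma}

\begin{proof}
Let $(h,g) \in \Gamma_m$. Fix $\psi \in C_c^\infty(\Omega_1)$ equal to $1$ near the origin, and put $h_L(u) = \psi(\cdot/L)\, h(u)$. This is an odd continuous map from $X_L$ to $W_L$. If $u_L \in X_L$ and $g(u_L) = 0$ for infinitely many $L$, then along a subsequence
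\begin{equation} \label{conv}
u_L \to u \in X \text{ in } \Wloc, \qquad g(u) = 0, \qquad h_L(u_L) \to h(u) \text{ in } W.
\end{equation}

We claim that, for large $L$, $\norm{u + h_L(u)} > r$ on $\Sigma_L \cap g^{-1}(0)$. Otherwise \eqref{low}, \eqref{conv}, and Lemma \ref{usc} $(i)$ would give points $u_L \in \Sigma_L$ with
\[
-1 \le \Phi_L(u_L + h_L(u_L)) = \Phi_L(u_L) + \Phi(u + h(u)) - \Phi(u) + o(1) \le -2 + o(1).
\]

Fix such a large $L$. By compactness, the even function $\varphi(u) = \norm{u + h_L(u)} + K\, |g(u)|$ exceeds $r$ on $\Sigma_L$ if $K$ is large, and $\varphi(0) = 0$. By $(i_5)$, \eqref{zero}, and \eqref{ind}, the set
\[
Y = \set{u \in X_L : \varphi(u) = r,\ g(u) = 0}
\]
has index at least $k_L + 1$. The odd map $u \mapsto (u + h_L(u))/r$ sends $Y$ into $\M$, and its image meets $\Psi_{\lambda^+}$ because $i(\M \setminus \Psi_{\lambda^+}) = k_L$. So by \eqref{low}, there is a $u_L \in X_L$ with $g(u_L) = 0$ and $\Phi_L(u_L + h_L(u_L)) \ge \alpha$. Now \eqref{conv} and Lemma \ref{usc} $(ii)$ give a $u \in X$ with $g(u) = 0$ and $\Phi(u + h(u)) \ge \alpha$.
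\end{proof}

The next proof adapts two ideas from the semilinear theory. One is the discreteness of Palais-Smale sequences, used by Coti Zelati and Rabinowitz \cite{CR}, in the form given in \cite{SW}. The other is the use of flows that are continuous in a weaker topology \cite{KS,BD}.

\begin{lemma} \label{deform}
Suppose that the set $\K$ of nontrivial solutions of \eqref{P} consists of finitely many $\Z^N$-orbits. If $m \le j$, then $c_m$ is a critical value of $\Phi$ and $c_{m+1} < c_m$.
\end{lemma}

\begin{proof}
Write $c = c_m > 0$. Let $d(y,y')$ be a fixed positive multiple of $|y - y'|_q$ such that $d(y,y') \le \norm{y - y'}$. There are finitely many orbits, and distant translates of a function tend weakly to zero in $L^q$. Hence there is a $\kappa > 0$ such that distinct points of $\K \cup \set{0}$ are at $d$-distance at least $\kappa$. Put
\[
G(y) = (1 + \norm{y}) \norm{\Phi'(y)}, \qquad P_\mu = \set{y \in W : \Phi(y) \le c + 1,\ G(y) < \mu}.
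\]
By Lemma \ref{cerami} $(i)$, $\norm{y} \le R_1$ on $P_1$ for some $R_1$.

{\em Step 1: For each $\tau > 0$, there is a $\mu \in (0,1)$ such that}
\begin{equation} \label{dich}
d(y,y') \notin [\tau,\kappa/2] \quad \forall y, y' \in P_\mu.
\end{equation}
Otherwise there are Cerami sequences $(y_n)$ and $(y_n')$ in $W$ with $\tau \le d(y_n,y_n') \le \kappa/2$. Apply \eqref{sob} to $y_n - y_n'$. After common translations and passage to a subsequence, the two sequences have distinct weak limits. These lie in $\K \cup \set{0}$ by Lemma \ref{cerami} $(ii)$, and their distance is at most $\kappa/2$ by Fatou's lemma. This is impossible.

Now fix $\tau = \min \set{1,\kappa/40}$ and the corresponding $\mu$. Take $0 < \eps < \min \set{1,c}$ so small that $[c - \eps,c + \eps] \setminus \set{c}$ contains no critical value and
\begin{equation} \label{small}
(3 \eps/\gamma)^{1/p} \le \tau/2, \qquad (R_1 + 3)\, (e^{8 \eps/\mu} - 1) \le \tau.
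\end{equation}
Choose $(h,g) \in \Gamma_m$ with $\Phi(u + h(u)) < c + \eps$ on $Z = \set{u \in X : g(u) = 0}$. By Lemma \ref{usc} $(ii)$, the function $(u,z) \mapsto \Phi(u + z)$ is upper semicontinuous on $Z \times W$, so
\[
U = \set{(u,z) \in Z \times W : \Phi(u + z) < c + \eps}
\]
is open in $Z \times W$.

{\em Step 2: There is an odd locally Lipschitz map $\xi : U \to W$ such that, with $y = u + z$,}
\begin{enumerate}
\item[$(a)$] {\em $\norm{\xi(u,z)} \le 2 + R + \norm{z}$ and $\Phi'(y)\, \xi(u,z) \ge 0$;}
\item[$(b)$] {\em if $\Phi(y) \ge c - \eps$, then $\norm{\xi(u,z)} \le 2 + \norm{y}$, and there is a $y' \in W$ with}
\[
\norm{y - y'} \le \tau, \qquad |\Phi(y') - c| \le \eps, \qquad G(y') \le 2\, \Phi'(y)\, \xi(u,z).
\]
\end{enumerate}
To each $(u',z') \in U$, with $y' = u' + z'$, we assign a vector $v' \in W$ and an open neighborhood $O \subset U$ on which $\norm{z - z'} < \tau/2$. If $\Phi(y') < c - \eps$, take $v' = 0$ and $O$ such that $\Phi(y) < c - \eps$ on $O$. If $\Phi(y') \ge c - \eps$, then Lemma \ref{usc} $(ii)$ and $(iii)$ allow us to choose $v'$ and $O$ so that $\norm{v'} \le 1 + \norm{y'}$ and, on $O$,
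\[
\Phi'(y)\, v' \ge G(y')/2, \qquad \Phi(y) + \gamma \norm{u - u'}^p < \Phi(y') + \eps.
\]
Here $v' = 0$ if $G(y') = 0$. The second inequality and \eqref{small} show that
\begin{equation} \label{near}
(u,z) \in O,\ \Phi(y) \ge c - \eps \implies \norm{y - y'} \le \tau.
\end{equation}
Thus the constant map $v'$ satisfies $(a)$ and $(b)$ on $O$. Both properties are preserved under convex combinations, and under replacing $\xi(u,z)$ by $- \xi(-u,-z)$. We patch the vectors $v'$ together with a locally finite, locally Lipschitz partition of unity and take the odd part.

For $u \in Z$, let $z(t,u)$ solve
\[
\dot{z} = - \xi(u,z), \qquad z(0) = h(u),
\]
and put $y(t,u) = u + z(t,u)$. By $(a)$, $\Phi(y(t,u))$ is nonincreasing in $t$ and the solution exists for all $t \ge 0$. Each map $z(t,\cdot) : Z \to W$ is odd and continuous, so $(z(t,\cdot),g) \in \Gamma_m$. The sets
\[
Z_t = \set{u \in Z : \Phi(y(t,u)) \ge c - \eps}
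\]
are compact, symmetric, and decreasing in $t$. They are nonempty by the definition of $c$. Hence $Z_\infty = \bigcap_{t \ge 0} Z_t$ is nonempty.

{\em Step 3: For each $u \in Z_\infty$, there is a $y_\infty(u) \in \K$ with}
\begin{equation} \label{limit}
\Phi(y_\infty(u)) = c, \qquad d(y_\infty(u),u + h(u)) \le 6 \tau.
\end{equation}
Write $y(t) = y(t,u)$ and $\omega(t) = - \frac{d}{dt}\, \Phi(y(t)) \ge 0$, so that $\int_0^\infty \omega\, dt \le 2 \eps$. Every $t \ge 0$ is then within $8 \eps/\mu$ of some $t'$ with $\omega(t') < \mu/2$. By $(b)$, $y(t')$ is within $\tau$ of $P_\mu$ in norm, and $\norm{\dot{y}} \le 2 + \norm{y}$ at all times. Gronwall's inequality and \eqref{small} give $\norm{y(t) - y(t')} \le \tau$. So $y(t)$ is within $2 \tau$ of $P_\mu$ for every $t$.

By \eqref{dich}, the continuous function $d(y(t),y(0))$ omits the nonempty interval $[5 \tau,\kappa/2 - 4 \tau]$. It therefore stays below $5 \tau$. Taking times $t_n$ with $\omega(t_n) \to 0$, we obtain from $(b)$ points $y_n'$ with
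\[
G(y_n') \to 0, \qquad |\Phi(y_n') - c| \le \eps, \qquad d(y_n',y(0)) \le 6 \tau.
\]
Their mutual distances are at most $12 \tau \le \kappa/2$. Step 1, applied with arbitrarily small values of $\tau$, shows that $(y_n')$ is a Cauchy sequence in $L^q$. Its limit $y_\infty$ is a solution by Lemma \ref{cerami} $(ii)$. Since $(y_n')$ converges in $L^q$ and is bounded in $L^p$, \eqref{feps} lets us pass to the limit in the middle term of \eqref{AR}, and $\Phi(y_n') \to \Phi(y_\infty)$. By the choice of $\eps$, this proves \eqref{limit}. In particular, $c$ is a critical value.

{\em Step 4: $c_{m+1} < c$.} Since $12 \tau < \kappa$, \eqref{limit} determines $y_\infty(u)$ uniquely, so $y_\infty : Z_\infty \to \K$ is odd. If $u \in Z_\infty$ is sufficiently close to $u' \in Z_\infty$, then \eqref{near}, applied at $(u',h(u'))$, gives $d(y_\infty(u),y_\infty(u')) \le 13 \tau < \kappa$. So $y_\infty$ is locally constant. Composing it with any odd function $\K \to \set{-1,1}$ and extending, we get an odd continuous function $g' : X \to \R$ with no zero in $Z_\infty$. By compactness, $g'$ has no zero in $Z_t$ for some $t$. The pair $(z(t,\cdot),(g,g'))$ belongs to $\Gamma_{m+1}$, and it shows that $c_{m+1} \le c - \eps$.
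\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Suppose that $\K$ has finitely many orbits, and choose $j$ larger than their number. By Lemmas \ref{positive} and \ref{deform}, $c_1 > \dots > c_j > 0$ are critical values of $\Phi$. This is impossible, since $\Phi$ is constant on each orbit.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Both nonlinearities satisfy $(f_1)$ and $(f_2)$ with $q = \theta = p^\ast$. So the lemmas of Section 2 apply, except for Lemma \ref{cerami} $(iii)$, which we now replace. Let $S$ be the best constant in the inequality $S\, |u|_{p^\ast}^p \le |\nabla u|_p^p$ on $\R^N$.

\begin{lemma} \label{critical}
If $0 < c < S^{N/p}/N$, then every Cerami sequence at the level $c$ has a subsequence that, after translations, converges weakly in $\Wloc$ to a nontrivial solution $u$ of \eqref{P} with $\Phi(u) \le c$.
\end{lemma}

\begin{proof}
Let $(u_n)$ be such a sequence and fix $s \in (p,p^\ast)$. As in the proof of Lemma \ref{cerami}, it suffices to rule out $|u_n|_s \to 0$, so suppose that this holds. Let $y_n = |u_n|$ for the first nonlinearity and $y_n = (u_n)_+$ for the second. By \eqref{AR}, $|y_n|_{p^\ast}^{p^\ast} \to Nc$.

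Fix $\tau > 0$, and put $z_n = (y_n - \tau)_+$ and $G_n = \set{x \in \Omega_{L_n} : y_n(x) > \tau}$. The measure of $G_n$ tends to zero, so
\begin{equation} \label{Gn}
\int_{G_n} y_n^p\, dx \to 0, \qquad \int_{G_n} y_n^{p^\ast} dx = |z_n|_{p^\ast}^{p^\ast} + o(1).
\end{equation}
Testing $\Phi_{L_n}'(u_n)$ with $z_n \operatorname{sgn} u_n$ therefore gives $|\nabla z_n|_p^p \le |z_n|_{p^\ast}^{p^\ast} + o(1)$.

Take $0 \le \phi \in C_c^\infty(\R^N)$ whose integer translates $\phi_k$ satisfy $\sum_k \phi_k^p = 1$. For large $n$, Minkowski's inequality and the Sobolev inequality for $\phi_k z_n$ give
\[
S\, |z_n|_{p^\ast}^p \le \sum_k S\, |\phi_k z_n|_{p^\ast}^p \le \sum_k |\nabla (\phi_k z_n)|_p^p \le \big(|\nabla z_n|_p + C\, |z_n|_p\big)^p \le |z_n|_{p^\ast}^{p^\ast} + o(1),
\]
where $k$ runs over a period and the norms of the compactly supported functions are taken over $\R^N$. Since $\limsup |z_n|_{p^\ast}^{p^\ast - p} \le (Nc)^{p/N} < S$, it follows that $|z_n|_{p^\ast} \to 0$. By \eqref{Gn},
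\[
Nc = \lim\, |y_n|_{p^\ast}^{p^\ast} \le \tau^{p^\ast - p}\, \sup_n\, |u_n|_p^p.
\]
The supremum is finite by Lemma \ref{cerami} $(i)$, so letting $\tau \to 0$ contradicts $c > 0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
We have $\min V \le \lambda_0 < \lambda$. After a translation and a decrease of $\delta$, we may assume that $\lambda - V \ge a > 0$ on $B_\delta$. Since $N \ge p^2$, the Brezis-Nirenberg estimate for the $p$-Laplacian (see Guedda and V\'eron \cite{GV}, or \cite[Section 2]{PYZ}) states that
\[
\inf_{v \in W^{1,p}_0(B_\delta) \setminus \set{0}}\, \frac{|\nabla v|_p^p - a\, |v|_p^p}{|v|_{p^\ast}^p} < S.
\]
By density, the quotient is less than $S$ for some $0 \le v \in C_c^\infty(B_\delta)$ with $\norm{v} = 1$. Then
\[
\beta := \max_{t \ge 0}\, \Phi(tv) < \frac{1}{N}\, S^{N/p}.
\]
By \eqref{split}, \eqref{up} holds with $A_0 = A_L$ and this $\beta$. As in the proof of Theorem \ref{T1}, we get a Cerami sequence at a level in $[\alpha,\beta]$. Lemma \ref{critical} then gives a nontrivial solution with energy at most $\beta$.

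So the infimum of $\Phi$ over nontrivial solutions lies in $(0,\beta]$, and it is attained by Lemma \ref{critical} again. Lemma \ref{resolvent} $(ii)$ gives \eqref{decay}.
\end{proof}

\section{Proof of Proposition \ref{P4}}

The periodic extension of a first eigenfunction of $D$ is admissible in the definition of $\lambda_0$, so $\lambda_0 \le \lambda_1(D) < \min I$ for every $\mu$. It remains to show that $I \cap \sigma = \emptyset$ for large $\mu$.

Suppose that there are $\mu_n \to \infty$, $\Lambda_n \to \Lambda$ in $I$, and solutions $u_n$ of
\[
- \Delta_p\, u_n + \mu_n V_0\, |u_n|^{p-2}\, u_n = \Lambda_n\, |u_n|^{p-2}\, u_n \quad \text{in } \R^N
\]
with $\sup |u_n| = 1$. After translations, $\sup_{Q_0} |u_n| \ge 1/2$. Since $V_0 \ge 0$, $|u_n|$ is a subsolution of $- \Delta_p\, v = (\max I)\, v^{p-1}$. The local boundedness estimate for subsolutions, obtained by Moser iteration, gives $\norm{u_n}_{L^p(B)} \ge 1/C$ for a fixed ball $B \supset \overline{Q_0}$.

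Testing with $\varphi^p u_n$, $0 \le \varphi \in C_c^\infty(\R^N)$, shows that $|\nabla u_n|^p + \mu_n V_0\, |u_n|^p$ is bounded in $L^1_{\rm loc}$. So a subsequence converges weakly in $\Wloc$ to a function $u \ne 0$ that vanishes a.e.\ outside $D + \Z^N$. Choose $z \in \Z^N$ such that $u \ne 0$ in $D + z$. The restriction of $u$ to this ball belongs to $W^{1,p}_0(D + z)$.

Since $V_0 = 0$ in $D + z$, we have $u_n \to u$ strongly in $\Wloc(D + z)$, as in the proof of Lemma \ref{resolvent}. Hence $- \Delta_p\, u = \Lambda\, |u|^{p-2}\, u$ there. Thus $\Lambda \in I$ is a Dirichlet eigenvalue of $D$, a contradiction. \qed

\begin{thebibliography}{99}
\small

\bibitem{AL} S. Alama and Y. Y. Li, Existence of solutions for semilinear elliptic equations with indefinite linear part, {\em J. Differential Equations} 96 (1992), 89--115.

\bibitem{An} A. Anane, Simplicit\'e et isolation de la premi\`ere valeur propre du $p$-laplacien avec poids, {\em C. R. Acad. Sci. Paris S\'er. I Math.} 305 (1987), 725--728.

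\bibitem{BD} T. Bartsch and Y. Ding, On a nonlinear Schr\"odinger equation with periodic potential, {\em Math. Ann.} 313 (1999), 15--37.

\bibitem{BM} L. Boccardo and F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, {\em Nonlinear Anal.} 19 (1992), 581--597.

\bibitem{BBF} L. Brasco, L. Briani, and G. Franzina, Essential spectrum for the $p$-Laplacian, arXiv:2605.20488.

\bibitem{BBP} L. Brasco, L. Briani, and F. Prinari, Low eigenvalues of the $p$-Laplacian in general open sets, arXiv:2602.21118.

\bibitem{BJS} B. Buffoni, L. Jeanjean, and C. A. Stuart, Existence of a nontrivial solution to a strongly indefinite semilinear equation, {\em Proc. Amer. Math. Soc.} 119 (1993), 179--186.

\bibitem{CS} J. Chabrowski and A. Szulkin, On a semilinear Schr\"odinger equation with critical Sobolev exponent, {\em Proc. Amer. Math. Soc.} 130 (2002), 85--93.

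\bibitem{CR} V. Coti Zelati and P. H. Rabinowitz, Homoclinic type solutions for a semilinear elliptic PDE on $\R^n$, {\em Comm. Pure Appl. Math.} 45 (1992), 1217--1269.

\bibitem{DL1} M. Degiovanni and S. Lancelotti, Linking over cones and nontrivial solutions for $p$-Laplace equations with $p$-superlinear nonlinearity, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24 (2007), 907--919.

\bibitem{DL2} M. Degiovanni and S. Lancelotti, Linking solutions for $p$-Laplace equations with nonlinearity at critical growth, {\em J. Funct. Anal.} 256 (2009), 3643--3659.

\bibitem{Di} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, {\em Nonlinear Anal.} 7 (1983), 827--850.

\bibitem{FR} E. R. Fadell and P. H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, {\em Invent. Math.} 45 (1978), 139--174.

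\bibitem{GR} F. Gazzola and B. Ruf, Lower-order perturbations of critical growth nonlinearities in semilinear elliptic equations, {\em Adv. Differential Equations} 2 (1997), 555--572.

\bibitem{GV} M. Guedda and L. V\'eron, Quasilinear elliptic equations involving critical Sobolev exponents, {\em Nonlinear Anal.} 13 (1989), 879--902.

\bibitem{KS} W. Kryszewski and A. Szulkin, Generalized linking theorem with an application to a semilinear Schr\"odinger equation, {\em Adv. Differential Equations} 3 (1998), 441--472.

\bibitem{LZ} C. Liu and Y. Zheng, Existence of nontrivial solutions for $p$-Laplacian equations in $\R^N$, {\em J. Math. Anal. Appl.} 380 (2011), 669--679.

\bibitem{Li} S. Liu, On ground states of superlinear $p$-Laplacian equations in $\R^N$, {\em J. Math. Anal. Appl.} 361 (2010), 48--58.

\bibitem{Pa} A. Pankov, Periodic nonlinear Schr\"odinger equation with application to photonic crystals, {\em Milan J. Math.} 73 (2005), 259--287.

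\bibitem{PAO} K. Perera, R. P. Agarwal, and D. O'Regan, {\em Morse Theoretic Aspects of $p$-Laplacian Type Operators}, Math. Surveys Monogr. 161, Amer. Math. Soc., 2010.

\bibitem{PS} K. Perera and A. Szulkin, $p$-Laplacian problems where the nonlinearity crosses an eigenvalue, {\em Discrete Contin. Dyn. Syst.} 13 (2005), 743--753.

\bibitem{PYZ} K. Perera, Y. Yang, and Z. Zhang, Asymmetric critical $p$-Laplacian problems, arXiv preprint, February 2016.

\bibitem{Se} J. Serrin, Local behavior of solutions of quasi-linear equations, {\em Acta Math.} 111 (1964), 247--302.

\bibitem{SW} A. Szulkin and T. Weth, Ground state solutions for some indefinite variational problems, {\em J. Funct. Anal.} 257 (2009), 3802--3822.

\bibitem{TLY} X. Tang, X. Lin, and J. Yu, Nontrivial solutions for Schr\"odinger equation with local super-quadratic conditions, {\em J. Dynam. Differential Equations} 31 (2019), 369--383.

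\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, {\em J. Differential Equations} 51 (1984), 126--150.

\bibitem{TW} C. Troestler and M. Willem, Nontrivial solution of a semilinear Schr\"odinger equation, {\em Comm. Partial Differential Equations} 21 (1996), 1431--1449.

\bibitem{YP} Y. Yang and K. Perera, $N$-Laplacian problems with critical Trudinger-Moser nonlinearities, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 16 (2016), 1123--1138.

\end{thebibliography}

\end{document}
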